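\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Conjecture}[thm]{Conjecture}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\upshape (\roman{enumi})}

\newcommand{\F}{\mathcal F}
\newcommand{\FF}{\mathbb F}
\newcommand{\CD}{\mathcal{CD}}
\newcommand{\ov}{\overline}
\newcommand{\nl}{\not\le}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\GaL}{\Gamma\mathrm L}

\begin{document}

\title{The classification of transitive fusion systems}
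\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finite $p$-group carrying a saturated fusion system with a single class of nontrivial elements is elementary abelian or extraspecial of order $p^3$. This settles a conjecture which was known for the fusion systems of finite groups and of blocks. It follows that there are exactly six such fusion systems on nonabelian groups. The proof depends on the classification of the finite simple groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be a saturated fusion system on a finite $p$-group $S$ (cf.\ \cite{AKO}). Following H\'ethelyi, Kessar, K\"ulshammer and Sambale \cite{HKKS}, we say that $\F$ is \textit{transitive} if $S\setminus\{1\}$ is a single $\F$-conjugacy class. Their Conjecture~1.1, which goes back to K\"ulshammer, Navarro, Sambale and Tiep \cite{KNST}, reads as follows.

\begin{Conjecture}\label{conj}
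A nonabelian $p$-group which carries a transitive fusion system is extraspecial of order $p^3$.
\end{Conjecture}

This was proved for the fusion systems of finite groups in \cite{KNST}, and for those of blocks in \cite[Theorem~1.2]{HKKS}. For arbitrary saturated fusion systems it is known when $S$ has an abelian maximal subgroup \cite[Proposition~2.1]{HKKS} and when $S$ has rank $2$ \cite{GLXY}. Moreover, van Beek \cite{vB} has determined the reduced fusion systems on groups of class $2$. Here we prove the conjecture in full, under a slightly weaker hypothesis.

\begin{thm}\label{main}
Let $\F$ be a saturated fusion system on a finite $p$-group $S$. If all nontrivial cyclic subgroups of $S$ are $\F$-conjugate, then $S$ is elementary abelian or extraspecial of order $p^3$.
\end{thm}

The hypothesis forces $\exp(S)\le p$, so we assume from now on that $p$ is odd. An exotic fusion system cannot be reduced to a quasisimple group as in \cite{HKKS}, and we argue locally instead. One ingredient is the following result, which needs no transitivity. For $E\le S$ we put $\Gamma_E:=O^{p'}(\Aut_\F(E))$. Essential subgroups are understood to be fully normalised.

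\begin{thm}\label{push}
Let $\F$ be a saturated fusion system on a group $S$ of exponent $p\ge5$, and let $E$ be an essential subgroup which is not normal in $S$. Put $r:=|N_S(E):E|$, $U:=[E,O^p(\Gamma_E)]$ and $C:=C_E(O^p(\Gamma_E))$. Then $\Gamma_E/\Inn(E)\cong\SL_2(r)$, the quotient $U/U'$ is a natural module for this group, and
\[E=UC,\qquad [U,C]=1,\qquad U\cap C=U'.\]
\end{thm}

To prove Theorem~\ref{main} we climb the upper central series of $S$, finding one essential subgroup at each step. When this process stops, the elements outside these subgroups turn out not to be conjugate to central elements. The classification of the finite simple groups is used only through the results of Section~\ref{lin}.

\section{Linear groups}\label{lin}

We call a module $W$ in characteristic $p$ for a finite group $G$ \textit{short} if $(x-1)^{p-1}W=0$ for all $p$-elements $x\in G$. If the Sylow $p$-subgroups of $G$ have exponent $p$, then every elementary abelian normal $p$-section of $G$ is short, as one sees by expanding $(xw)^p=1$. A $p$-element which permutes the nonzero summands in a direct decomposition of a short module fixes each of them. If $G\le\GL(W)$ and $W$ is short, then the Sylow $p$-subgroups of $G$ have exponent at most $p$, and Theorem~B of Hall and Higman \cite{HH} gives:
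\begin{itemize}
\item[(HH)] A $p$-element of $G$ centralises every $p'$-subgroup $Q\le\GL(W)$ which it normalises, provided that $Q$ has abelian Sylow $2$-subgroups or $p$ is not a Fermat prime.
\end{itemize}
In particular, if also $G\le\GaL_n(r)$, then the $p$-elements of $G$ are linear.

We quote two theorems. The first is due to Hering (cf.\ \cite[Appendix~1]{Li}) and was applied to Conjecture~\ref{conj} already in \cite{HKKS}. The second is due to Henke \cite[Theorem~5.6]{He}.

\begin{thm}\label{hering}
Let $G\le\GL_d(p)$ be transitive on nonzero vectors. Then one of the following holds.
\begin{enumerate}
\item $G\le\GaL_1(p^d)$.
\item $G\le\GaL_n(r)$ with $r^n=p^d$, $n\ge2$, and $\SL_n(r)$ or $\Sp_n(r)$ is normal in $G$.
\item $d=2$ and $p\nmid|G|$.
\item $p=3$ and $9\nmid|G|$.
\end{enumerate}
\end{thm}

\begin{thm}\label{henke}
Let $G=O^{p'}(G)$ have a strongly $p$-embedded subgroup, and let $A$ be an $\FF_pG$-module with $[A,O^p(G)]\ne0$ and $p\nmid|C_G(A)|$. Suppose that $|A:C_A(R)|\le|R|$ for some elementary abelian $p$-subgroup $R\neq1$. Then $G/C_G(A)\cong\SL_2(r)$ for a power $r$ of $p$, and $A$ is the direct sum of a natural and a trivial module.
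\end{thm}

(The splitting comes from the central involution, since $p$ is odd.) For the rest of this section let $p\ge5$.

\begin{lem}\label{spe}
Suppose that $G$ has a strongly $p$-embedded subgroup and Sylow $p$-subgroups of exponent $p$. Then every normal subgroup of order divisible by $p$ contains $O^{p'}(G)$.
\end{lem}

\begin{proof}
This is clear if $p^2\nmid|G|$. Otherwise $O^{p'}(G/O_{p'}(G))$ is simple, or $p=5$ and it is $\mathrm{Sz}(32){:}5$ (see \cite[Theorem~7.6.1]{GLS} or \cite[Proposition~2.1]{GLPSB}). The latter group has elements of order $25$.
\end{proof}

\begin{lem}\label{exc}
Let $1\ne G=O^{p'}(G)\le\GL(W)$, where $W$ is a short irreducible $\FF_pG$-module. If every vector is fixed by a Sylow $p$-subgroup, then $G$ is $\SL_n(r)$ or $\Sp_n(r)$ on its natural module.
\end{lem}

\begin{proof}
Since $W$ is short and $G$ is generated by $p$-elements, $G$ is primitive. All its orbits have length prime to $p$. As $p\ge5$, such a group is transitive on nonzero vectors or lies in $\GaL_1(|W|)$, by \cite[Theorem~1]{GLPST}. Now apply Theorem~\ref{hering} and (HH).
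\end{proof}

\begin{lem}\label{TI}
Let $G\le\GL(A)$, where $A$ is a short $\FF_pG$-module, and let $1\ne T\in\Syl_p(G)$. Suppose that $C_A(t)=C_A(T)=:Z$ for all $1\ne t\in T$, and that $A$ is the union of the conjugates of $Z$. Then $L:=O^{p'}(G)\cong\SL_2(|T|)$, and $A$ is the direct sum of a natural and a trivial $L$-module.
\end{lem}

\begin{proof}
If $v\notin Z$ is fixed by $T$ modulo $Z$, then $t\mapsto[v,t]$ embeds $T$ in $Z$. So $T$ is elementary abelian. Since $Z$ is not $G$-invariant, $O_p(L)=1$. Let $X=A_1/A_2$ be any nontrivial $L$-composition factor. Lemma~\ref{exc} shows that $X$ is a natural module for $L/C_L(X)\cong\SL_2(r)$.

Suppose that $C_T(X)\ne1$. Then $L=C_L(X)N_L(Z)$ by the Frattini argument, so the image of $Z\cap A_1$ in $X$ is $L$-invariant. It is also proper, and hence zero. This is impossible, because $A_1$ is the union of the $L$-conjugates of $Z\cap A_1$. Thus $r=|T|$ and $C_L(X)$ is a $p'$-group.

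It follows that $L$ is perfect, and that the image of $C_L(X)$ on every composition factor is central. So $C_L(X)\le Z(L)$, and $L\cong\SL_2(r)$ as this group has trivial Schur multiplier. The central involution gives $A=V\oplus C_A(L)$, where $V$ has $a\ge1$ composition factors, all natural. Two Sylow subgroups generate $L$, so $|C_V(T)|\le r^a$. Therefore $r^{2a}-1\le(r+1)(r^a-1)$, and $a=1$.
\end{proof}

\begin{lem}\label{core}
Suppose that $G$ has a faithful short module $W$. Let $O$ be a normal $p'$-subgroup of $G$, and let $T\in\Syl_p(G)$.
\begin{enumerate}
\item $T'$ centralises $O$.
\item If $G=O^{p'}(G)$ and $G/O\cong\SL_2(q)$ for a power $q>p$ of $p$, then $O=1$.
\end{enumerate}
\end{lem}

\begin{proof}
By coprime action we may assume that $G=O^{p'}(G)$ in (i) as well. Let $\ov G$ be the group induced on a composition factor of $W\otimes\ov\FF_p$. We claim that $|\ov T:C_{\ov T}(\ov O)|\le p$.

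The group $\ov G$ is primitive, so its abelian normal subgroups are scalar. Thus $Q:=O_2(\ov O)$ has class at most $2$, and $Z(Q)$ is cyclic and central. By (HH), $\ov T$ centralises a Sylow $\ell$-subgroup of $\ov O$ for each odd $\ell$, whence $[\ov O,\ov T]\le Q$. So $\ov T/C_{\ov T}(\ov O)$ acts faithfully on $\Omega:=\Omega_1(Q/Z(Q))$, and it preserves the alternating form given by commutation.

If the claim fails, this group contains $C_p\times C_p$, which has two nontrivial eigencharacters on $\Omega$ with distinct kernels. These take the same value $\ne1$ on some element $x$. Hence a nontrivial irreducible $\FF_2\langle x\rangle$-module occurs twice in $\Omega$. The sum of two copies contains a nonzero totally isotropic submodule: this is clear if the module is not self-dual, and otherwise it holds because a hermitian plane over a finite field is isotropic. The preimage of this submodule in $Q$ is abelian, contrary to (HH). This proves the claim.

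Since $O$ acts faithfully on the sum of the composition factors, (i) follows. In (ii) the claim shows that $C_G(\ov O)$ has order divisible by $p$, so it equals $G$. Hence $G$ is a perfect central extension of $\SL_2(q)$, and $O=1$.
\end{proof}

\begin{pro}\label{structure}
Suppose that $G$ has a faithful short module and $O_p(G)=1$. Let $T\in\Syl_p(G)$, and let $L$ be the product of the components of $G$ of Lie type in characteristic $p$.
\begin{enumerate}
\item $T=(T\cap L)\times C_T(L)$, and $C_T(L)$ is abelian.
\item Let $R\le T$ with $R=O_p(N_G(R))$ and $N_T(R)\in\Syl_p(N_G(R))$. Then $R\trianglelefteq T$, and $N_L(R)$ is a parabolic subgroup of $L$ with unipotent radical $R\cap L$.
\end{enumerate}
\end{pro}

\begin{proof}
(i) Let $K$ be a component of $G$, and note that $p\nmid|Z(K)|$. Every $x\in T$ normalises $K$. Otherwise the $\langle x\rangle$-conjugates of a noncentral $p'$-element of $K$ would generate an abelian group violating (HH). We show that $T$ induces inner automorphisms on $K$, and that $T\cap K$ is abelian unless $K\le L$. Given this, $T=(T\cap L)\times C_T(L)$, and $C_T(L)'$ centralises $F^*(G)$ by Lemma~\ref{core}(i). Hence $C_T(L)'=1$.

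Let $K/Z(K)$ be alternating or sporadic. Then $p\nmid|\Out(K)|$. A Sylow subgroup of exponent $p$ in an alternating group is abelian. For the sporadic groups of order divisible by $p^3$, the following subgroups (cf.\ \cite{Atlas}) contradict (HH).
\begin{itemize}
\item $p=5$: the Frobenius group $11{:}5$ in $HS$, $McL$, $Co_1$, $Co_2$, $Co_3$, $HN$, $Ly$, $B$ and $M$, and $31{:}15$ in $Th$. Both $Ru$ and $2.Ru$ contain the Tits group, where an element of order $5$ acts nontrivially on an elementary abelian group of order $2^5$ (cf.\ \cite{Pa}).
\item $p=7$: the groups $2^{1+6}.L_3(2)$ in $He$, $4^3.L_3(2)$ in $O'N$, and $29{:}14$ in $Fi_{24}'$ and $M$.
\item $p=11$: the group $23{:}22$ in $J_4$.
\item $p=13$: the group $3^{3+2+6+6}{:}L_3(3)$ in $M$.
\end{itemize}

Now let $K$ be of Lie type over $\FF_r$. An automorphism of order $p$ which is not inner-diagonal is conjugate to a field automorphism \cite[Proposition~4.9.1]{GLS}. It acts nontrivially on a Cartan subgroup if $p\mid r$, and on the centre of a root subgroup if $p\nmid r$. So $T$ induces inner-diagonal automorphisms, by (HH). This settles the case $p\mid r$. It also settles the Suzuki and Ree groups, whose Sylow $p$-subgroups are abelian.

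In the remaining cases let $e$ be the order of $r$ modulo $p$. Suppose that no cyclotomic polynomial $\Phi_{ep^i}$ with $i\ge1$ divides the order polynomial of $K$. Then there is no outer diagonal automorphism of order $p$, and a Sylow $\Phi_e$-torus \cite{BM} contains a Sylow $p$-subgroup, as required.

Otherwise let $d=ep^i$ be such an index, and let $\ell$ be a Zsigmondy prime for $r^d-1$. Take an element $s$ of order $\ell$ in the simply connected group $\mathbf G^F$ of the same type. For some $\delta\le3$, the map $F^\delta$ acts on a maximal torus as the $r^\delta$-th power. So $s$ and $s^{r^\delta}$ are conjugate in $\mathbf G$, and hence in $\mathbf G^F$, as $C_{\mathbf G}(s)$ is connected. The order of $r^\delta$ modulo $\ell$ is divisible by $p$. Thus a $p$-element acts nontrivially on $\langle s\rangle$. Passing to $K$, we contradict (HH).

(ii) The projections of $R$ to $L$ and to $C_G(L)$ are normalised by $N_G(R)$. Hence $R=(R\cap L)\times C_R(L)$, and $R\cap L=O_p(N_L(R\cap L))$. By the Borel--Tits theorem, $N_L(R)=N_L(R\cap L)$ is parabolic. Therefore $N_G(R)\ge N_L(R)C_T(L)$ has index prime to $p$, and $N_T(R)=T$.
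\end{proof}

The proposition applies to $G=M/O_p(M)$ whenever $F^*(M)=O_p(M)$ and the Sylow $p$-subgroups of $M$ have exponent $p$. The module is the Frattini quotient of $O_p(M)$.

\section{Saturated fusion systems}

In this section $S$ has exponent $p$, and $\F$ is a saturated fusion system on $S$. We use the following facts from \cite[Part~I]{AKO} freely.
\begin{itemize}
\item If $Q$ is fully normalised and $Q_1$ is conjugate to $Q$, then some morphism $N_S(Q_1)\to N_S(Q)$ maps $Q_1$ to $Q$.
\item If $Q$ is centric and fully normalised, then $N_\F(Q)$ has a \textit{model}: it is the fusion system of a finite group $M$ with $Q\trianglelefteq M$ and $C_M(Q)\le Q$.
\item (Alperin's theorem.) Choose one essential subgroup $E$ from each $\F$-class of such subgroups. Then every morphism is a composite of restrictions of elements of $\Aut_\F(S)$ and of the chosen groups $\Gamma_E$.
\end{itemize}

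For $A\le S$ put $m(A):=|A||C_S(A)|$. Then $m(A)m(B)\le m(A\cap B)m(\langle A,B\rangle)$. The subgroups of maximal measure form the lattice $\CD(S)$ of Chermak and Delgado \cite{CD} (see also \cite[Section~1G]{Is}). It is closed under intersections, products and centralisers. Its members satisfy $C_S(C_S(A))=A$ and $C_S(A\cap B)=C_S(A)C_S(B)$. The least member $Y(S)$ is abelian and contains $Z(S)$. The greatest member $C_S(Y(S))$ has centre $Y(S)$, so every isomorphic subgroup of $S$ also lies in $\CD(S)$. Thus $C_S(Y(S))$ is weakly closed in $\F$.

Let $E$ be a proper normal subgroup of $S$ with $C_S(E)\le E$. Let $\Gamma\le\Aut(E)$ contain $\Aut_S(E)$ and be generated by its $\Gamma$-conjugates. We call $E$ \textit{natural} in $S$ (with respect to $\Gamma$) if $\Gamma$ induces $\SL_2(r)$ on $Z(E)$, with $S/E$ acting faithfully as a Sylow $p$-subgroup, and
\[Z(E)=V\times V_0,\]
where $V$ is a natural module and $V_0$ is trivial. We call $V$ the \textit{line} of $E$. If $\Gamma=\Gamma_E$, we say that $E$ is \textit{$\F$-natural}. For natural $E$ we have $Z(S)=[V,S]\times V_0$ and $m(Z(E))=m(Z(S))$. Moreover, $C_S(v)=E$ for $v\in Z(E)\setminus Z(S)$, and $[V,x]=[V,S]$ for $x\in S\setminus E$.

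Part (iv) of the next lemma is a version of Baumann's argument from the theory of pushing up \cite{Ba,Ni}. Subgroups of maximal measure were used in that theory by Glauberman \cite{Gl}.

\begin{lem}\label{nat}
Let $E$ be natural in $S$, with $\Gamma$, $V$, $V_0$ as above. Put $Y:=Y(S)$ and $B:=C_S(Y)$.
\begin{enumerate}
\item If $V_0=1$ and $[E,x]\le V$ for some $x\in S\setminus E$, then $E=V$.
\item Let $Y=Z(S)$, and let $A$ be minimal among the members of $\CD(S)$ properly containing $Z(E)$. If $A\le E$ and $[A,E]\le Z(S)$, then $[A,E]\le V_0$.
\item Let $Y=Z(S)$, and let $E^*\ne E$ be natural with line $V^*$. Then either $[V,V^*]=1$ and $[V^*,S]\le V_0$, or $[V,V^*]=[V,S]=[V^*,S]$.
\item Let $\Aut_S(E)\in\Syl_p(\Gamma)$. Then $YV$ is a characteristic subgroup of $E$. If $V\nl Y$, then $B\cap E=C_E(YV)$ is natural in $B$ with centre $YV$ and line $V$. If $V\nl Y$ and $V_0=1$, then $Y=Z(S)$.
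\end{enumerate}
\end{lem}

\begin{proof}
(i) The normal closure in $\Gamma$ of conjugation by $x$ centralises $E/V$, and it contains a $2$-element $\iota$ inverting $V$. So $E=V\times C_E(\iota)$, and $Z(E)=V$ gives $C_E(\iota)=1$.

(ii) The $\Gamma$-conjugates of $A$ lie in $Z_2(E)$ and have the same minimality property. Hence each of them either lies in a given product of others or meets it in $Z(E)$. For $X\le Z(E)$, let $M_X$ be the sum of the groups $A^\gamma/Z(E)$ with $[A^\gamma,E]=X$.

Suppose that the sum of the $M_X$ is not direct. Then there are conjugates $A_1,\dots,A_s$ such that the $[A_i,E]$ are not all equal, while any $s-1$ of the $A_i$ are independent modulo $Z(E)$ and their product contains the remaining one. Put $R:=C_E(A_3\cdots A_s)$. Independence gives $E=C_E(A_1)R$. Therefore
\[[A_1,E]=[A_1,R]\le[A_2\cdots A_s,R]\le[A_2,E].\]
By symmetry all $[A_i,E]$ are equal, a contradiction.

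So the sum is direct. It is a short $S$-module, so $S$ fixes every nonzero $M_X$. The same then holds for $\Gamma$. Thus $[A,E]$ is a $\Gamma$-invariant subgroup of $Z(S)$, and it lies in $V_0$.

(iii) If $[V,V^*]\ne1$, then the second alternative holds. Let $[V,V^*]=1$. Neither of $E,E^*$ contains the other, and $Z(E^*)$ is minimal in $\CD(S)\setminus\{Z(S)\}$. By the modular law, (ii) applies to $A=Z(E)Z(E^*)$. Finally, $[A,E]=[V^*,E]=[V^*,S]$.

(iv) If $V\nl Y$, then $B\nl E$, and so $Y\cap Z(E)=C_{Z(E)}(B)=Z(S)$. As $m(Z(E))=m(Z(S))$, we get $YV\in\CD(S)$. This is trivially true if $V\le Y$. In both cases $V\le B$, so $YV\le E$. Being the least member of $\CD(S)$ containing $Z(E)$, the group $YV$ is characteristic in $E$.

Let $V\nl Y$ and $E_0:=B\cap E=C_S(YV)$. Then $C_S(E_0)=YV\le E_0$ and $|B:E_0|=|YV:Y|=r$. So $S=BE$. Let $\Delta$ be the normal closure of $\Aut_B(E)$ in $\Gamma$. Then $\Gamma=\Delta\Inn(E)$, so $\Delta$ is generated by the $\Delta$-conjugates of $\Aut_B(E)$. Like $B$, the group $\Delta$ centralises $YV/V$ and $E/E_0$. In particular, the actions of $\Delta$ and $E$ on $YV$ commute.

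Choose a $2$-element $\iota\in\Delta$ inverting $V$. Then $YV=V\times Y_0$, where $Y_0:=C_{YV}(\iota)$ is normal in $E$. The group $C_\Delta(V)$ acts on $YV$ as a $p$-group, and hence through its Sylow subgroup $\Delta\cap\Inn(E)$. So $[Y_0,C_\Delta(V)]\le Y_0\cap V=1$. Thus $\Delta$ induces $\SL_2(r)$ on $YV$ and centralises $Y_0$, and $E_0$ is natural in $B$. If $V_0=1$, then $Y_0\cap Z(E)=1$. This gives $Y_0=1$ and $Y=Y\cap V=Z(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{push}]
Put $N:=N_S(E)$ and $N^+:=N_S(N)>N$. Let $H$ be the subgroup generated by the $p$-elements of a model for $N_\F(E)$, and let $L:=O^p(H)$. By Lemma~\ref{spe},
\begin{equation}\label{star}
X\trianglelefteq H\ \text{ and }\ X\cap N\nl E\quad\Longrightarrow\quad L\le X.
\end{equation}
Let $K$ be the largest subgroup of $E$ normalised by both $H$ and $N^+$.

Suppose first that $C_N(K)\le E$. Then $C_N(K)\le K$ by maximality. After applying a morphism defined on $N_S(K)$, we may assume that $K$ is fully normalised. Since $N_{C_S(K)E}(E)=E$, we have $C_S(K)\le K$. So $N_\F(K)$ has a model $M$. Now $\Gamma_E\le\Aut_M(E)$, whence $E=O_p(N_M(E))$ and $N\in\Syl_p(N_M(E))$. Proposition~\ref{structure}(ii) gives $E\trianglelefteq N_S(K)$. This contradicts $N_S(K)>N$.

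Hence $L$ centralises $K$, by \eqref{star}. We use bars for images modulo $K$. Since $L$ does not centralise $E$, \eqref{star} gives $C_N(\ov E)\le E$. So $Z(\ov N)\le A:=Z(\ov E)$. No nontrivial subgroup of $\ov E$ is normalised by both $H=LN$ and $N^+$. Therefore $[Z(\ov N),L]\ne1$, and $C_N(A)=E$ by \eqref{star}. For the same reason the Thompson subgroup of $\ov N$ is not contained in $\ov E$. So there is an abelian subgroup $R$ of maximal order in $\ov N$ with $R\nl\ov E$, and it satisfies $|A:C_A(R)|\le|R:C_R(A)|$. By Theorem~\ref{henke}, $\ov E$ is natural in $\ov N$. Let $V$ be its line.

Put $Y:=Y(\ov N)$ and $B:=C_{\ov N}(Y)$, so that $Y(B)=Z(B)=Y$. By Lemma~\ref{nat}(iv), $H$ normalises $YV$. Hence $V\nl Y$, and $E_0:=B\cap\ov E$ is natural in $B$. Write $Z(E_0)=V\times Y_0$ as in the definition. As $H$ normalises $E_0$, some $g\in N^+$ does not.

Suppose that $V$ commutes with $V^h$ for all $1\ne h\in\langle g\rangle$. Then $[V,B]^h\le Y_0$ for these $h$, by Lemma~\ref{nat}(iii). So the product of the $p$ groups $[V,B]^h$, $h\in\langle g\rangle$, is direct. This is impossible in a group of exponent $p$.

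Thus $V^h\nl\ov E$ for some $h$. The subgroup $V^h$ of $Z_2(B)$ centralises $\ov E/E_0$, $E_0/Z(E_0)$ and $Z(E_0)/V$. By \eqref{star}, so does $L$. Hence $V$ is the only $H$-chief factor in $E$ not centralised by $L$. It follows that $C_H(V)=E$, so $H/E\cong\SL_2(r)$. It also follows that $L$ centralises $\Phi(E)$. The central involution of $H/E$ now splits $E/\Phi(E)$ into a natural module and $C/\Phi(E)$. So $E=UC$, and $[U,C]=1$ because $U\le L$. Since $U=[U,L]$, the same involution shows that $U/U'$ is natural. Finally this gives $U\cap C=U'$.
\end{proof}

Natural subgroups will be produced by the following criterion.

\begin{lem}\label{max}
Let $p\ge5$, and let $Q$ be fully normalised with $C_S(Q)\ne Z(S)$. Suppose that
\begin{enumerate}
\item $C_S(R)=Z(S)$ whenever $R$ properly contains an $\F$-conjugate of $Q$;
\item every element of $Z(Q)$ is mapped into $Z(S)$ by a morphism defined on $Q$.
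\end{enumerate}
Then $\Gamma_Q$ induces $\SL_2(r)$ on $Z(Q)=V\times V_0$, where $r=|N_S(Q):Q|$, $V$ is natural and $V_0$ is trivial. Moreover, $Z(S)=C_V(N_S(Q))\times V_0$. If $Q\trianglelefteq S$, then $Q$ is $\F$-natural.
\end{lem}

\begin{proof}
By (i), every element of $C_S(Q)\setminus Z(S)$ lies in $Q$, so $C_S(Q)=Z(Q)$. Also $C_{Z(Q)}(t)=Z(S)$ for all $t\in N_S(Q)\setminus Q$. Let $a\in Z(Q)$, and choose $\varphi$ as in (ii). There is a morphism $\psi\colon N_S(\varphi(Q))\to N_S(Q)$ with $\psi\varphi(Q)=Q$. Then $\psi\varphi(a)$ is centralised by a proper overgroup of $Q$, so it lies in $Z(S)$. Now apply Lemma~\ref{TI}.
\end{proof}

Let $E$ be $\F$-natural with $V_0=1$. Put $q:=|Z(S)|$, and let $\lambda$ generate $\FF_q^\times$. We say that an automorphism has \textit{weight} $j$ on a section if that section can be identified with $\FF_q$ so that the automorphism is multiplication by $\lambda^j$. Its eigenvalues are then the $\lambda^{jp^i}$. An element of $\Gamma_E$ which acts on $V$ as $\mathrm{diag}(\lambda,\lambda^{-1})$ and normalises $\Aut_S(E)$ extends to $S$. This yields
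\begin{equation}\label{tau}
\tau_E\in\Aut_\F(S)\ \text{ with weights }1,\,-1,\,2\ \text{ on }\ Z(S),\ V/Z(S),\ S/E.
\end{equation}
For $K\trianglelefteq S$ we write $C_S(wK)$ for the preimage of $C_{S/K}(wK)$.

\begin{lem}\label{bigfield}
Let $p\ge5$, and let $E$ be nonabelian and $\F$-natural with line $V=Z(E)=Z_2(S)$. If $q=|Z(S)|>p$, then $C_S(wZ(S))E=S$ for all $w\in Z_3(S)$.
\end{lem}

\begin{proof}
By Lemma~\ref{nat}(i), $Z_3(S)\le E$. So $Z_3(S)/V=C_M(S)$, where $M:=Z(E/V)$. By Lemma~\ref{core}(ii), $M$ is a short module for $\Gamma_E/\Inn(E)\cong\SL_2(q)$. Let $X$ be a $\tau_E$-invariant complement to $E/S'$ in $S/S'$. It suffices to show that the commutator map $C_M(S)\to\Hom(X,V/Z(S))$ vanishes.

If it does not, then $\tau_E$ has an eigenvalue $\lambda^{-p^i-2p^j}$ on $C_M(S)$, where $p^i,p^j<q$. So $M\otimes\ov\FF_p$ has a composition factor of highest weight $q-1-p^i-2p^j$. Either some $p$-adic digit of this number is $p-1$, or its digits are $p-2$ and $p-3$. By Steinberg's tensor product theorem, an element of order $p$ has a Jordan block of size $p$ in both cases. This is a contradiction.
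\end{proof}

\section{Transitive fusion systems}\label{trans}

We now begin the proof of Theorem~\ref{main}. Assume that $S$ is nonabelian and that its nontrivial cyclic subgroups are all $\F$-conjugate. Put $Z:=Z(S)$ and $q:=|Z|$. By saturation, every $a\in S$ is mapped into $Z$ by a morphism defined on $C_S(a)$, and $\Aut_\F(S)$ is transitive on the subgroups of order $p$ in $Z$.

For $p=3$ more is true. Groups of exponent $3$ satisfy $[x,y,z]=[y,z,x]$ (cf.\ \cite[III.6]{Hu}), so all centralisers in $S$ are normal. We deduce:
\begin{equation}\label{three}
\begin{gathered}
\text{if $p=3$ and $Q=C_S(u)$, then every element of $Z(Q)$}\\
\text{is $\Aut_\F(Q)$-conjugate to an element of $Z$.}
\end{gathered}
\end{equation}
Indeed, $Z(Q)$ is normal, and hence fully centralised. So every $\F$-conjugate of $Q$ is the centraliser of its centre. It is therefore normal, and conjugate to $Q$ under $\Aut_\F(S)$.

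\begin{lem}\label{YZ}
We have $Y(S)=Z$.
\end{lem}

\begin{proof}
Suppose that $Y:=Y(S)>Z$. Put $R:=C_S(Y)$ and $T:=S/R$. Then $1<|T|<|Y:Z|$, since $m(Y)>m(Z)$. As $R$ is weakly closed, $\Aut_\F(Y)\FF_p^\times$ is transitive on $Y\setminus\{1\}$. It has Sylow $p$-subgroup $T$. We go through Theorem~\ref{hering}, recalling that $p$-elements are linear. In cases (i) and (iii) we get $T=1$. In case (ii) we get $|T|\ge r^{n-1}=|Y:Z|$. So $p=3=|T|$.

As $Y$ is short, $[Y,S]\le Z$. Hence $[Y,S]=Z$ and $|Z|=|Y:Z|\ge9$. Let $u\in S\setminus R$ and $A:=Z(C_S(u))\trianglelefteq S$. For each $1\ne z\in Z$, an element of $Y$ induces on $A$ a transvection $\sigma_z$ with centre $\langle z\rangle$ and axis $A\cap R$. By \eqref{three}, $\Aut_\F(A)$ also contains a transvection $\rho$ with centre $\langle u\rangle$. Choose $1\ne z\in Z$ in the axis of $\rho$. Then $\sigma_z\rho$ is unipotent with a Jordan block of size $3$. This is impossible, since $A$ is short.
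\end{proof}

\begin{lem}\label{exist}
There are $\F$-natural subgroups, and each of them has index $q$ and is the centraliser of its line, which is its centre. If $p=3$, every maximal member of $\{C_S(u):u\notin Z\}$ is $\F$-natural. If $p\ge5$, then $C_S(u)$ is $\F$-natural for all $u\in Z_2(S)\setminus Z$.
\end{lem}

\begin{proof}
Let $p=3$. Take such a maximal member $Q$, and put $A:=Z(Q)$. Then $C_A(t)=Z$ for $t\in S\setminus Q$. So $S/Q$ is elementary abelian, as in Lemma~\ref{TI}. By \eqref{three}, the normaliser of $Z$ is strongly $3$-embedded in $\Aut_\F(A)$. Lemma~\ref{YZ} gives $|A:Z|\le|S:Q|$. Hence $Q$ is $\F$-natural by Theorem~\ref{henke}.

Let $p\ge5$. Choose $Q$ of maximal order subject to $C_S(Q)\ne Z$. Then $Z(Q)>Z$, so we may take $Q$ fully normalised, and Lemma~\ref{max} applies. We claim that $V_0=1$ or $q=p^2$. Otherwise the transitive $p'$-group $\Aut_\F(Z)\FF_p^\times$ lies in $\GaL_1(q)$. A diagonal matrix in $\SL_2(r)$ gives an element $t$ of this group of even order $r-1$ with $C_Z(t)=C_Z(t^2)=V_0\ne1$. But an element of $\GaL_1(q)$ with a nonzero fixed point is conjugate to a field automorphism, so this is impossible.

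If $Q$ is not normal, the claim gives $|S:Q|\ge rp\ge q$. On the other hand, $C_S(u)$ is normal of index at most $q$ for $u\in Z_2(S)\setminus Z$. Thus $Q$ can be chosen normal, and then it is $\F$-natural.

Now let $p$ be arbitrary, and let $E$ be $\F$-natural with $Z(E)=V\times V_0$. The $\Aut_\F(S)$-conjugates of $[V,S]$ cover $Z$. Hence $Z=[V,S]\cup V_0$ by Lemma~\ref{nat}(iii). So $V_0=1$ and $|S:E|=q$. For $p\ge5$ it follows that each $C_S(u)$ with $u\in Z_2(S)\setminus Z$ is a possible choice for $Q$ above.
\end{proof}

\begin{pro}\label{start}
Either $|S|=p^3$, or $p\ge5$ and $C_S(Z_2(S))$ is a nonabelian $\F$-natural subgroup with centre and line $Z_2(S)$.
\end{pro}

\begin{proof}
Suppose first that no $\F$-natural subgroup is abelian. By Lemma~\ref{nat}(i) and (iii), there is only one $\F$-natural subgroup. For $p=3$ this contradicts Lemma~\ref{exist}, since the centralisers of noncentral elements cover $S$. For $p\ge5$ that lemma yields the second alternative.

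Now let $E$ be $\F$-natural and abelian. A model for $N_\F(E)$ contains $E\rtimes\SL_2(q)$, the extension being split by the central involution. So $S$ is isomorphic to a Sylow $p$-subgroup of $\SL_3(q)$, and $\tau_E$ may be taken to be conjugation by a diagonal matrix. By Lemma~\ref{exist}, the same applies to all $q+1$ centralisers $E^*$ of noncentral elements.

The endomorphisms of $S/Z$ which preserve every $E^*/Z$ form a field $\FF_q$. Each $\tau_{E^*}$ is linear over this field and fixes $E^*/Z$. Its eigenvalues are $\lambda^{-1}$ and $\lambda^2$ for some generator $\lambda$ of $\FF_q^\times$. As $\Out_\F(S)$ is a $p'$-group, we obtain a $p'$-subgroup of $\PGL_2(q)$ in which every point of the projective line is fixed by an element of order $(q-1)/\gcd(3,q-1)$. If $q>p$, this order is at least $8$. By Dickson's list \cite[II.8.27]{Hu} the subgroup is then cyclic or dihedral, so all these elements have the same two fixed points. Hence $q=p$.
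\end{proof}

The next two sections exclude the second alternative of Proposition~\ref{start}. We assume throughout that it holds.

\section{The upper central series}

Put $Z_i:=Z_i(S)$. A \textit{$k$-morphism} is a morphism of $\F$ whose domain contains $Z_k$ and which maps each of $Z_1,\dots,Z_k$ to itself. The $k$-morphisms induce a saturated fusion system $\F_k$ on $S/Z_k$. Indeed, $\F_0=\F$, and $\F_k$ is the quotient of $N_{\F_{k-1}}(Z_k/Z_{k-1})$ by $Z_k/Z_{k-1}$. Since $\Aut_{\F_{i-1}}(Z_i/Z_{i-1})$ is a $p'$-group,
\begin{equation}\label{pel}
\begin{gathered}
\text{an automorphism of $p$-power order which is a $k$-morphism}\\
\text{centralises $Z_i/Z_{i-1}$ for $i\le k$.}
\end{gathered}
\end{equation}

Put $E_i:=C_S(Z_{i+1}/Z_{i-1})$, and consider the following condition. It holds for $k=1$.
\begin{itemize}
\item[$(T_k)$] For $1\le i\le k$, the group $E_i/Z_{i-1}$ is nonabelian and $\F_{i-1}$-natural of index $q$, with centre and line $Z_{i+1}/Z_{i-1}$. Moreover, $E_iE_j=S$ for $j<i$.
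\end{itemize}
Assume $(T_k)$, and let $i\le k$. We shall constantly use that commutation with $u\in Z_{i+1}\setminus Z_i$ induces an isomorphism $S/E_i\to Z_i/Z_{i-1}$. Likewise, commutation with $x\notin E_i$ induces an isomorphism $Z_{i+1}/Z_i\to Z_i/Z_{i-1}$. We call $x\in S$ \textit{regular} if $x\notin E_1\cup\dots\cup E_k$.

In any group $P$ of exponent $p$, the commutator $[w,x,\dots,x]$ with $p-1$ entries $x$ lies in $\gamma_{p+1}(\langle w,x\rangle)$ (cf.\ \cite[Section~18.4]{Ha}). Hence
\begin{equation}\label{engel}
[w,\underbrace{x,\dots,x}_{p-1}]=1\qquad\text{for }w\in Z_p(P),\ x\in P.
\end{equation}

\begin{lem}\label{basic}
If $(T_k)$ holds, then $k\le p-2$, regular elements exist, $Z_{k+1}\le S'$ and $|S|>q^{k+3}$.
\end{lem}

\begin{proof}
A $p$-group is not the union of $p-1$ proper subgroups. Together with \eqref{engel}, this gives the first two assertions. The derived group of $E_i/Z_{i-1}$ meets the irreducible module $Z_{i+1}/Z_{i-1}$, and so contains it. Thus $Z_{k+1}\le S'$, and the Frattini quotient of $E_k/Z_{k-1}$ is a quotient of $E_k/Z_{k+1}$. The automorphism group of this Frattini quotient involves $\PSL_2(q)$. If $q=p^m$, then $\GL_m(p)$ does not involve $\PSL_2(q)$; for $m\ge2$ use a Zsigmondy prime for $p^{2m}-1$. Hence $|E_k:Z_{k+1}|>q$.
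\end{proof}

We need some more terminology.
\begin{itemize}
\item A subgroup $Q$ is \textit{$k$-covering} if $QE_i=S$ for $1\le i\le k$. It is \textit{$k$-full} if all its $\F$-conjugates are $k$-covering.
\item An essential subgroup $E$ is \textit{$k$-tame} if $\Gamma_E$ consists of $k$-morphisms. By \eqref{pel} we then have $[E,\Gamma_E]\le E_i$ for $1\le i\le k-1$.
\item A \textit{pearl} is a non-normal essential subgroup $E$ such that $E=U$ in Theorem~\ref{push}, $EE_1=S$, $E'=Z_e$ and $|E|=q^{e+2}$, where $e\in\{0,1\}$. (The word is adapted from Grazian \cite{Gr}.)
\end{itemize}
Our second condition is the following.
\begin{itemize}
\item[$(G_k)$] For $1\le j\le k$, every class of essential subgroups has an essential member which lies in one of $E_1,\dots,E_j$, or is $j$-tame, or is a pearl of order at most $q^{j+1}$.
\end{itemize}
In this section Alperin's theorem is applied with these representatives, for $j=k$. The conditions $(T_0)$ and $(G_0)$ are empty.

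The system $\F_k$ is not known to be transitive. The next lemma provides a substitute.

\begin{lem}\label{pure}
Assume $(T_k)$ and $(G_k)$, where $k\ge0$. Let $N\ge Z_k$ be $k$-full with $|N|>q^{k+2}$, and let $w\in N$ with $[w,N]\le Z_k$. Then some $k$-morphism defined on $N$ maps $w$ into $Z_{k+1}$.
\end{lem}

\begin{proof}
For $k=0$ this was noted in Section~\ref{trans}. Take a counterexample with $k$ minimal, and then with $|N|$ maximal. Then $N=C_S(wZ_k)<S$. By Alperin's theorem, every morphism $\psi$ defined on $N$ is a $k$-morphism. So $(\psi(N),\psi(w))$ is again such a counterexample. We use bars for images modulo $Z_{k-1}$.

Let $W$ be the preimage of $Z(N/Z_k)$. Each $u\in W$ defines a homomorphism
\[f_u\colon N\to\ov{Z_k},\qquad n\mapsto\ov{[u,n]},\]
and $u\mapsto f_u$ is a homomorphism too. We claim that
\begin{equation}\label{surj}
f_u\text{ is surjective for all }u\in W\setminus Z_k.
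\end{equation}
Let $X<\ov{Z_k}$. The cosets $uZ_k$ with $f_u(N)\le X$ form an $N_S(N)$-invariant subgroup of $W/Z_k$. If it is nontrivial, it contains an element $uZ_k\ne1$ centralised by $N_S(N)$. By maximality, a $k$-morphism on $N_S(N)$ maps $u$ into $Z_{k+1}\setminus Z_k$. The image of $N$ covers $S/E_k$, so $f_u$ is surjective. This contradiction proves \eqref{surj}.

Put $Q:=\ker f_w=C_S(wZ_{k-1})$, so that $|N:Q|=q$. Let $g\in N_S(N)\setminus N$. Then $u:=[w,g]\in W\setminus Z_k$, and $f_u(n)=f_w(gng^{-1}n^{-1})$. So \eqref{surj} gives
\[N=Q[N,g].\]
Thus $N\le QS'$, and $Q$ is $k$-covering. Also $g$ does not normalise $Q$, since it would act unipotently on $N/Q$. Hence $N_S(Q)=N$. The same holds for every pair $(\psi(N),\psi(w))$, so $\ov Q$ is fully normalised in $\F_{k-1}$. As $\ov w\in\ov Q$, it contains its centraliser, and so it is centric.

Next, $C_{Z(\ov Q)}(t)=\ov{Z_k}$ for every $t\in N\setminus Q$. Otherwise this $N$-invariant group would contain some $\ov u$ with $u\in W\setminus Z_k$. Then $Q\langle t\rangle\le\ker f_u$, contrary to \eqref{surj}.

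It follows that no $k$-morphism maps $Q$ to a subgroup $Q_1$ of $E_k$. For in that case $\ov{Z_{k+1}}\le Z(\ov{Q_1})$, and $Q_1<E_k$ by orders. A $(k-1)$-morphism from $N_{E_k}(Q_1)$ to $N$ taking $Q_1$ to $Q$ would then give $t\in N\setminus Q$ with $|C_{Z(\ov Q)}(t)|\ge q^2$.

Now decompose any morphism defined on $Q$ by Alperin's theorem. Suppose that an initial segment is a $k$-morphism with $(k-1)$-covering image. This image lies in none of $E_1,\dots,E_k$, and its order exceeds $q^{k+1}$. So the next factor comes from $S$ or from a $k$-tame subgroup, and both properties persist. Thus $Q$ is $(k-1)$-full, and all morphisms on $Q$ are $k$-morphisms. By the minimality of $k$, one of them maps $w$ into $Z_k$. Hence $w\in Z_k$, a contradiction.
\end{proof}

\begin{pro}\label{extend}
Assume $(T_k)$ and $(G_k)$, where $k\ge1$. If $C_S(wZ_k)$ is $k$-covering for some $w\in Z_{k+2}\setminus Z_{k+1}$, then $(T_{k+1})$ holds.
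\end{pro}

\begin{proof}
We use bars for images modulo $Z_k$, and put $\ov Z:=Z(\ov S)$.

\textit{Step 1. If $u\in Z_{k+2}\setminus Z_{k+1}$ and $C_S(uZ_k)$ is $k$-covering, then $C_{\ov S}(\ov u)$ is nonabelian and $\F_k$-natural of index $q$, and its centre is its line.}

Choose a $k$-covering subgroup $Q\ge Z_k$ of maximal order subject to $C_{\ov S}(\ov Q)\ne\ov Z$. Then $|S:Q|\le q$, so $|Q|>q^{k+2}$ by Lemma~\ref{basic}. Also $Z(\ov Q)>\ov Z$. If a representative $E$ properly contains $Q$, then it is $k$-tame, and $Z(\ov E)=\ov Z$ by maximality. So $E$ is $(k+1)$-tame, and $\Gamma_E$ maps $Q$ to subgroups with the same properties. By Alperin's theorem, $Q$ is $k$-full. We may take $\ov Q$ fully normalised. By Lemma~\ref{pure}, we can apply Lemma~\ref{max} to $\ov Q$ in $\F_k$. Write $Z(\ov Q)=V\times V_0$ accordingly.

By \eqref{pel}, some $k$-morphism $t\in\Aut_\F(Q)$ centralises $Z_k/Z_{k-1}$ and $V_0$, and acts on $\ov Z$ nontrivially as a diagonal element of $\SL_2(r)$. Suppose that $V_0\ne1$. Commutation with a nontrivial element of $V_0$ shows that $t$ centralises $Q/(Q\cap E_k)$. But $\ov Z$ embeds in $\Hom(Q/(Q\cap E_k),Z_k/Z_{k-1})$, so $t$ centralises $\ov Z$. This contradiction gives $V_0=1$ and $|S:Q|=r=q$.

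Now $C_S(uZ_k)$ is normal of index at most $q$, so it is a possible choice for $Q$. Its image in $\ov S$ is nonabelian because $|\ov S|>q^3$.

\smallskip
Let $E:=C_S(wZ_k)$ and $V:=Z(\ov E)$. It remains to prove that $V=Z_2(\ov S)$. Suppose that $\ov u\in Z_2(\ov S)\setminus V$.

\textit{Step 2. There are two more subgroups $E^*,E^{**}$ as in Step~1 such that $E,E^*,E^{**}$ are distinct and any two of them have the same intersection $D$.}

By \eqref{pel}, we can lift $\tau_{\ov E}$ to $\tau\in\Aut_\F(S)$ centralising $Z_i/Z_{i-1}$ for $i\le k$. Then $\tau$ is trivial on $S/E_i$ for $i<k$. Its eigenvalues are of the form $\lambda^{-p^i}$ on $S/E_k$, and of the form $\lambda^{2p^j}$ on $S/E$. Since $p\ge5$, the latter differ from the former and from $1$. So a $\tau$-invariant complement $X$ to $E/S'$ in $S/S'$ lies in $E_i/S'$ for all $i\le k$.

For $y\in V/\ov Z$, commutation with $\ov uy$ is a homomorphism $X\to\ov Z$. Each subgroup of order $p$ in $X$ lies in the kernel for exactly one $y$. So at least $q-(q-1)/(p-1)\ge2$ values of $y$ give a bijection. For these, the centraliser of $\ov uy$ supplements $X$ and is therefore $k$-covering. Take two such centralisers as $E^*$ and $E^{**}$. Since $\ov u\notin V$ and every element of $V\setminus\ov Z$ has centraliser $\ov E$, they have the required properties. Let $V^*,V^{**}$ be their lines. Any two of the three lines meet in $\ov Z$.

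\textit{Step 3. The groups $\Gamma_{\ov E}$ and $\Gamma_{\ov{E^*}}$ normalise $\ov D$ and centralise $E/D$ and $E^*/D$, respectively. All $\F_k$-conjugates of $\ov D$ are conjugate under $\Aut_\F(S)$.}

By Lemma~\ref{nat}(i) and (iii), $Y:=Y(\ov S)\ne\ov Z$. By part (iv) of that lemma, $Y$ contains the three lines. So the weakly closed centric subgroup $R:=C_{\ov S}(Y)$ lies in $\ov D$. A model $M$ for $N_{\F_k}(R)$ realises all $\F_k$-morphisms defined on overgroups of $R$. Apply Proposition~\ref{structure} to $M/O_p(M)$, and let $K$ be the preimage of $L$. Part (ii) applies to the images of $E$, $E^*$ and $E^{**}$.

Suppose that $\ov S\cap K\nl\ov D$. Then some simple root subgroup $X_\alpha$ of $L$ lies outside one of these three images. By Step~2 it lies outside two of them, say those of $E$ and $E^*$. The perfect group $\langle X_\alpha,X_{-\alpha}\rangle$ lies in both of the corresponding parabolic subgroups. So it acts on $V$ and normalises $V\cap V^*=\ov Z$. As the stabiliser of $\ov Z$ in $\SL_2(q)$ is solvable, it centralises $V$. Then $X_\alpha$ lies in the image of $E$, a contradiction.

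Thus $\ov S\cap K\le\ov D$. The Sylow $p$-subgroups of $M/K$ are abelian. Hence $O^{p'}(N_M(\ov E))$ centralises $\ov E/(\ov S\cap K)$, and similarly for $E^*$. The last assertion follows from Burnside's fusion theorem in $M/K$.

\textit{Step 4. The contradiction.}

By Step~3, $\tau_{\ov E}$ and $\tau_{\ov{E^*}}$ act on the abelian group $S/D$ with fixed subgroups $E/D$ and $E^*/D$. So they generate a $p'$-group without nontrivial fixed points on $S/D$. For $i\le k$ this group centralises $S/DE_i$, which is covered by both $E$ and $E^*$. Hence $DE_i=S$. Step~3 and Alperin's theorem now show that $D$ is $k$-full. Also $|D|\ge q^{k+3}$, since $VV^*\le Y\le\ov D$.

By Lemma~\ref{pure} and Step~3, every element of $Z(\ov D)$ is fixed by a Sylow $p$-subgroup of $\Gamma_{\ov D}$. Let $A$ be an irreducible $\Gamma_{\ov D}$-submodule of $Z(\ov D)$. It meets $\ov Z$ nontrivially, and it is invariant under $\Gamma_{\ov E}$ and $\Gamma_{\ov{E^*}}$. So $VV^*\le A$. On the other hand, $S/D$ is abelian, so $A$ is a natural $\SL_2$-module by Lemma~\ref{exc}. This gives $|A|=|C_A(S)|^2=q^2<|VV^*|$.
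\end{proof}

\begin{lem}\label{normal}
Assume $(T_k)$ and $(G_k)$, where $k\ge0$. Let $E\trianglelefteq S$ be essential and $k$-tame, and suppose that it lies in none of $E_1,\dots,E_k$. Then either $E$ is $(k+1)$-tame, or $(T_{k+1})$ holds and $E\le E_{k+1}$.
\end{lem}

\begin{proof}
The group $Z_{k+1}$ stabilises the $\Gamma_E$-invariant series $1\le Z_1\le\dots\le Z_k\le E$. Since $E$ is essential, $Z_{k+1}\le E$. Suppose that $E$ is not $(k+1)$-tame. Then $Z(E/Z_k)>Z_{k+1}/Z_k$, so $E\le C_S(wZ_k)$ for some $w\in Z_{k+2}\setminus Z_{k+1}$. For $k=0$ we are done. For $k\ge1$, by Proposition~\ref{extend}, it suffices to show that $C_S(wZ_k)$ is $k$-covering. This is clear if $q=p$. So let $q>p$. Lemma~\ref{bigfield}, applied to $\F_{k-1}$, gives $C_S(wZ_k)E_k=S$.

Suppose that $EE_j\ne S$ for some $j<k$. By \eqref{pel}, $\Gamma_E$ induces the $p$-group $S/E_j$ on $Z_{j+1}/Z_{j-1}$. So $\Gamma_E/\Inn(E)$ has a quotient of order $p$. Lemma~\ref{spe} gives $|S:E|=p$, and hence $E_j\le E$.

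Let $\alpha\in\Gamma_E$ be a $p'$-element. It centralises $Z_k$ and $E/E_j$. On $E_j/Z_{j-1}$ it induces an element of $\Gamma_{E_j/Z_{j-1}}$ which centralises the line. This element is trivial by Lemma~\ref{core}(ii). Thus $\alpha=1$, and $\Gamma_E$ is a $p$-group. This is impossible, as $E$ is essential.
\end{proof}

\section{On non-normal essential subgroups}

For a non-normal essential subgroup $E$ we use the notation $U$, $C$, $r$ of Theorem~\ref{push}, and put $N:=N_S(E)$. Note that $[U,E]=U'\le Z(E)$, $E'\le C$ and $C_N(U/U')=E$. Any morphism defined on $N$ maps $E$ to an essential subgroup. We call $E$ \textit{harmless} if either $U$ is abelian and $Z_1\le C$, or $U$ is nonabelian and $Z_2\le C$.

\begin{lem}\label{harmless}
Assume $(T_k)$, where $k\ge1$. If $E$ is harmless and lies in none of $E_1,\dots,E_k$, then $E$ is $k$-tame and $[E,\Gamma_E]\le E_1\cap\dots\cap E_k$.
\end{lem}

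\begin{proof}
The hypothesis gives $Z_{k+1}\cap Z(E)=Z_1$. So each $u\in U\cap Z_{k+1}$ satisfies $[u,E]\le Z_1$. It therefore lies in $Z_2$, and even in $Z_1$ if $U$ is abelian. Thus $U\cap Z_{k+1}\le U\cap C=U'$.

If $Z_j\le E$ and $j\le k$, then $Z_{j+1}\le N$ and $[Z_{j+1},U]\le U\cap Z_j\le U'$. Hence $Z_{j+1}\le E$. By induction $Z_{k+1}\le E$, and so $Z_k\le E'\le C$. This shows that $E$ is $k$-tame. Finally, $[Z_{k+1},U]\le U'\cap Z_k\le Z_1$ and $[Z_2,U]=1$. So $[E,\Gamma_E]\le US'\le E_i$ for $i\le k$.
\end{proof}

\begin{lem}\label{reps}
Conditions $(G_1)$ and $(T_2)$ hold. Every class of non-normal essential subgroups has an essential member which lies in $E_1$ or $E_2$, or is harmless, or is a pearl.
\end{lem}

\begin{proof}
Suppose first that $U$ is abelian. If $C\ne1$, then $C\cap Z(N)\ne1$, and we choose $E$ in its class so that $C\cap Z_1\ne1$. Assume that $E\nl E_1$. If $Z_2\le E$, then $Z_1=[Z_2,E]\le C$, and $E$ is harmless. Otherwise $Z_2$ acts nontrivially on $U$, and $Z_1=[Z_2,U]=C_U(Z_2)$. This forces $C=1$, $r=q$ and $EE_1=S$. So $E$ is a pearl of order $q^2$.

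If $U$ is nonabelian, then $Z_1\le Z(E)\le C$, and $E$ is $1$-tame. Together with Lemma~\ref{normal} for $k=0$ and Lemma~\ref{harmless}, this proves $(G_1)$.

Let $w\in Z_3\setminus Z_2$. If $q>p$, then $C_S(wZ_1)$ is $1$-covering by Lemma~\ref{bigfield}. The same holds for $q=p$. For otherwise $C_S(wZ_1)=E_1$, and $A:=Z_2\langle w\rangle$ is a member of $\CD(S)$ with $[A,E_1]=Z_1$. This contradicts Lemma~\ref{nat}(ii). Now Proposition~\ref{extend} gives $(T_2)$.

It remains to treat a class in which $U$ is nonabelian and no essential member is harmless. Let $E$ be any essential member. As $[Z_2,E]\le Z_1\le C$, we have $Z_2\le E$. Since $Z_2\nl C=C_E(U)$, we get $U\nl E_1$ and $Z_2\cap C=Z_1$. The image of $Z_2$ in $E/C$ is centralised by $N$, so $r\ge q$.

The group $O^p(\Gamma_E)$ centralises $U'$ and is transitive on the nontrivial elements of $U/U'$. Hence $[u,U]=U'$ for all $u\in U\setminus U'$. For $y\in Z_2\setminus Z_1$ we obtain
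\[U'=[y,U]\le Z_1=[Z_2,U]\le U'.\]
So $U'=Z_1$ and $UE_1=S$. This holds for all essential members of the class, and therefore $N$ is $1$-full. Also $|N|=r^3|C|>q^3$.

If $C>Z_1$, there is $c\in C\setminus Z_1$ with $[c,N]\le Z_1$. By Lemma~\ref{pure}, a morphism on $N$ maps $c$ into $Z_2\setminus Z_1$. This contradicts $Z_2\cap C=Z_1$ for the image of $E$. Hence $C=Z_1$ and $E=U$. If $Z_3\le E$, then $E\le E_2$, as $E/Z_1$ is abelian. Otherwise $[Z_3,E]Z_1/Z_1$ is a subgroup of order $r$ in $Z_2/Z_1$. Then $r=q$, and $E$ is a pearl.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
By Lemmas~\ref{basic} and~\ref{reps}, there is a largest $k$ for which $(T_k)$ holds, and $k\ge2$. Lemmas~\ref{normal}, \ref{harmless} and~\ref{reps} give $(G_k)$ by induction. They also provide a set $\mathcal E$ of representatives for the essential subgroups such that each $E\in\mathcal E$ satisfies one of the following:
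\begin{itemize}
\item[(a)] $E$ contains no regular element;
\item[(b)] $E$ is $k$-tame and $[E,\Gamma_E]\le E_1\cap\dots\cap E_k$;
\item[(c)] $E$ is a pearl.
\end{itemize}
Automorphisms of $S$ preserve regularity, and so does $\Gamma_E$ in case (b). A regular element is $\F$-conjugate to an element of $Z_1$, which is not regular. So $\mathcal E$ contains a pearl. Let $E$ be one of largest order, with $E'=Z_e$ and $N:=N_S(E)$.

We have $E\cap E_1=Z_{e+1}$ and $N=EZ_{e+2}$. Indeed, $Z_{e+1}\le E$ was seen in the proof of Lemma~\ref{reps}, $Z_3\le S'\le E_1$, and the orders agree. Let $x\in E\setminus Z_{e+1}$. Then $C_N(xZ_e)=E$, and hence $C_S(xZ_e)=E$. It follows that $|C_S(x)|=q^2$ and $C_{E_1}(x)=Z_1$. In particular $|S:S'|\le q^2$, so $S'=E_1\cap E_2$.

If $x\in E_i$ for some $i\le k$, then $[Z_{i+1},x]\le Z_{i-1}$, and so $|C_{Z_{i+1}}(x)|\ge q^2$. This is impossible, as $Z_{i+1}\le E_1$. So $x$ is regular, and $X:=E/Z_{e+1}$ maps isomorphically onto $S/E_2\cong E_1/S'$.

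As in \eqref{tau}, some $t\in\Aut_\F(N)$ normalises $E$ and has weights $1$ and $-1$ on $Z_{e+1}/Z_e$ and $X$. Decompose $t$ by Alperin's theorem. Since $N$ contains regular elements and is larger than every pearl in $\mathcal E$, only $S$ and subgroups of type (b) occur. The factors of type (b) act trivially modulo $S'$ and on $Z_{e+1}/Z_e$. Omitting them, we obtain $\alpha\in\Aut_\F(S)$ with weight $1$ on $Z_{e+1}/Z_e$ and weight $-1$ on $ES'/S'\cong X$.

Put $Y_j:=(Z_{e+j}\cap E_1)/Z_e$, and let $n$ be minimal with $Y_n=E_1/Z_e$. We claim that $n\le p-1$, and that $X$ and the groups $Y_j/Y_{j-1}$ for $1\le j\le n$ can be identified with $\FF_q$ in such a way that
\begin{itemize}
\item $\alpha$ acts on $Y_j/Y_{j-1}$ as $\lambda^j$, and
\item for $j\ge2$, commutation $Y_j/Y_{j-1}\times X\to Y_{j-1}/Y_{j-2}$ is multiplication.
\end{itemize}
For $j\le2$ this comes from the natural module $E/Z_e$. Suppose that it holds up to some $j$ with $2\le j<n$ and $j\le p-1$. Each $w\in Y_{j+1}$ defines a homomorphism $f_w\colon X\to Y_j/Y_{j-1}$ by commutation. As $E/Z_e$ is abelian, $f_w(a)b=f_w(b)a$ for all $a,b\in X$. So $f_w$ is multiplication by a scalar.

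The centraliser of $x$ in $Y_n/Y_{j-1}$ has order at most $|C_{Y_n}(x)|=q$, so it equals $Y_j/Y_{j-1}$. Hence $w\mapsto f_w$ embeds $Y_{j+1}/Y_j\ne1$ in $\FF_q$, and $\alpha$ acts on the image as $\lambda^{j+1}$. By \eqref{engel}, applied to $S/Z_e$, we have $j+1\le p-1$. So $\lambda^{j+1}$ generates the field $\FF_q$, and the embedding is onto. This proves the claim.

Since $S=EE_1$ and $E/Z_e$ is abelian, $S'/Z_e\le Y_{n-1}$. Comparing indices gives $Y_n/Y_{n-1}=E_1/S'\cong X$. Thus $q-1$ divides $n+p^i$ for some $p^i<q$. As $n\le p-1$, we conclude that $q=p$ and $n=p-2$. So $S$ has maximal class and order $p^d$, where $d=p-1+e$. By Lemma~\ref{basic}, $d\ge6$.

We now use Blackburn's theorem \cite[Hauptsatz~III.14.6]{Hu} on groups of maximal class and order $p^d$ with $5\le d\le p+1$. It says that the centralisers $C_S(\gamma_i(S)/\gamma_{i+2}(S))$ with $2\le i\le d-3$ coincide, and that the one with $i=d-2$ can differ from them only if $d$ is even. Here the former equal $E_2$, and the latter is $E_1\ne E_2$. Hence $d=p-1$ and $p\ge7$.

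Finally, lift $\tau_{E_2/Z_1}$ to $\tau\in\Aut_\F(S)$ centralising $Z_1$. It has weight $1$ on $Z_2/Z_1$, weight $2$ on $S/E_2$, and weight $-1$ on $S/E_1$. Let $a\in E_1\setminus E_2$ and $b\in E_2\setminus E_1$. Then $Z_2/Z_1$ is generated by $[b,a,\dots,a]$ with $d-3$ entries $a$. Therefore $2(d-3)-1\equiv1\pmod{p-1}$, so $p-1$ divides $8$. This contradicts $p\ge7$.

Thus the first alternative of Proposition~\ref{start} holds, and $S$ is extraspecial of order $p^3$.
\end{proof}

\section{Consequences}

Theorem~\ref{main} leads to a complete list of the transitive fusion systems.

\begin{thm}\label{list}
A saturated fusion system $\F$ on a $p$-group $S\ne1$ (with $p$ any prime) is transitive if and only if one of the following holds.
\begin{enumerate}
\item $S$ is elementary abelian and $\F=\F_S(S\rtimes H)$, where $H\le\Aut(S)$ is a $p'$-group acting transitively on $S\setminus\{1\}$.
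\item $|S|=3^3$ and $\F$ is the $3$-fusion system of ${}^2F_4(2)'$ or $J_4$.
\item $|S|=5^3$ and $\F$ is the $5$-fusion system of $Th$.
\item $|S|=7^3$ and $\F$ is one of the three exotic systems of Ruiz and Viruel.
\end{enumerate}
\end{thm}

\begin{proof}
For abelian $S$ this is Burnside's fusion theorem. Otherwise, by Theorem~\ref{main}, we may assume that $S$ is extraspecial of order $p^3$ and exponent $p$. By Alperin's theorem, $\F$ is transitive exactly when all $p+1$ maximal subgroups of $S$ are essential. The systems with this property in the classification of Ruiz and Viruel \cite{RV} are those in (ii)--(iv).
\end{proof}

In particular, we recover the main theorems of \cite{KNST} and \cite{HKKS} without examining the blocks of the quasisimple groups. In combination with \cite{KS}, the statement for blocks takes the following form.

\begin{cor}
Let $\F$ be the fusion system of a block of a finite group on a nonabelian defect group $S$. If all nontrivial cyclic subgroups of $S$ are $\F$-conjugate, then $\F$ is one of the three systems in Theorem~\ref{list}{\rm(ii)} and {\rm(iii)}.
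\end{cor}

\begin{proof}
By Theorem~\ref{main}, $|S|=p^3$. All maximal subgroups of $S$ are essential, so $\F$ is transitive. The systems in Theorem~\ref{list}(iv) do not occur in blocks, by a theorem of Kessar and Stancu \cite{KS}.
\end{proof}

\end{document}
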